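# Floer cylinders through a point: a short proof of Oh's existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oh's existence theorem, with action and energy bounds, for Floer's equation with a point constraint, including the case of jumping coefficients. For smooth coefficients, the required cylinder is detected by the constant sphere at the prescribed point. The jump is reached by an elementary compactness argument. We use no product structure, no Hamiltonian fibration and no adiabatic limit.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. Oh [O1] proved that through a prescribed point there passes either a holomorphic sphere or a broken Floer cylinder whose ends have actions bounded by spectral invariants. His Theorem II (= Theorem 7.1) concerns one Hamiltonian. His main existence result, Theorem 5.1, allows the Hamiltonian and the almost complex structure to jump across a circle. We prove both.

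**Previous proofs.** Oh starts from the identity $1*1=1$ for the pair-of-pants product. He puts a small Morse function on the third end and removes that end by an adiabatic limit. This requires:

- curvature identities for Hamiltonian fibrations;
- degenerating minimal area metrics;
- a non-pushing-down lemma for Floer cycles;
- an analysis of thin cylinders converging to gradient lines.

The published treatment of one Hamiltonian [O2, §8] follows the same route. I know of no other proof for the jumping equation. The two main applications, nondegeneracy of the spectral norm and the energy–capacity inequality, have shorter proofs [MS, §12.4], [U1], but those do not produce the curves.

For one Hamiltonian, an expert can assemble a proof shorter than Oh's from the cap action of the point class [F, PSS, S]. It uses the PSS isomorphism with quantum homology, its compatibility with the quantum module structure, and its compatibility with Poincaré duality (compare [EP]). This is the simplest earlier route that I know. It does not treat the jump.

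**What is new.** Section 3 replaces these three structure theorems by a direct computation of one number. It needs neither quantum homology nor a duality theorem, and it glues only along nondegenerate orbits. Section 4 treats the jump, including bubbling on the circle of discontinuity. The result is also somewhat more general than Oh's: the point and the two fundamental cycles are arbitrary, and the Hamiltonians need not have the same time-one map.

**Credit.** Cylinders with a point constraint go back to Floer [F]. Deforming a constant curve is Gromov's idea [G]. Stretched spheres appear in [PSS] and [MS, §9.1], and a disc version appears in [CZ]. Section 4 adapts Morrey's estimate and the usual rescaling argument [MS, Ch. 4]. Related compactness theorems, which we do not use, are in [BW, PP].

From Floer theory we assume ordinary Gromov–Floer compactness and the foundational facts stated in §3.1. For general $M$ these rest on virtual techniques, as does the definition of the spectral invariants. No lemma of [O1] is used.

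## 2. The theorem

### 2.1 Conventions

As in [O1], $S^1=\mathbb R/\mathbb Z$ and $\iota_{X_H}\omega=dH$. A *capped orbit* is a 1-periodic orbit with a spanning disc. Two discs are identified if $\omega$ and $c_1$ vanish on their difference. The action is
$$\mathcal A_H(x)=-\int_{\rm cap}\omega-\int_0^1H_t(x(t))\,dt .$$

Let $H$ be nondegenerate and let $J=(J_t)$ be a loop of compatible almost complex structures. The Floer complex $CF(H,J)$ consists of rational formal sums of capped orbits with finitely many terms above any given action. It is graded by the Conley–Zehnder index $\mu$. We write $x\in\alpha$ if $x$ has nonzero coefficient in $\alpha$.

A *fundamental cycle* is a cycle representing the degree $n$ class $1^\flat$ that corresponds to $[M]$. Its *level* is $\max_{x\in\alpha}\mathcal A_H(x)$. The spectral invariant $\rho(H;1)$ is the infimum of these levels.

Put $\widetilde F_t=-F_{-t}$ and $\widetilde J_t=J_{-t}$. The substitution $(s,t)\mapsto(-s,-t)$ exchanges Floer's equations for $(F,J)$ and $(\widetilde F,\widetilde J)$. Reversing a capped orbit $y$ of $\widetilde F$ gives a capped orbit $\tilde y$ of $F$, with $\mathcal A_F(\tilde y)=-\mathcal A_{\widetilde F}(y)$.

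### 2.2 The equation

Fix nondegenerate pairs $(H,J^0)$ and $(F,J^1)$. For $\sigma\in[0,1]$ let $K^\sigma=(1-\sigma)H+\sigma F$. Join $J^0$ to $J^1$ by a smooth family $J^\sigma_t$ that is constant in $\sigma$ whenever $J^0_t=J^1_t$. For example, interpolate the metrics linearly and use polar decomposition.

On $\mathbb R\times S^1$, with marked point $o=(0,0)$, consider
$$\partial_su+J^{\chi(s)}_t(u)\big(\partial_tu-X_{K_t^{\chi(s)}}(u)\big)=0. \tag{1}$$
We allow two kinds of function $\chi$.

- **Smooth case:** $\chi$ is smooth and nondecreasing, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$.
- **Jumping case:** $\chi=0$ for $s<0$ and $\chi=1$ for $s\ge0$.

In the jumping case, the *seam* is the closure of the set of points $(0,t)$ with $(H_t,J^0_t)\neq(F_t,J^1_t)$. In the smooth case the seam is empty. A *solution* is a continuous $W^{1,2}_{\rm loc}$ map that is smooth and satisfies (1) off the seam, and has finite energy $\int|\partial_su|^2$.

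A *bubble* at a point off the seam is a nonconstant holomorphic sphere for the almost complex structure at that point. A bubble at a seam point $(0,t_0)$ is a nonconstant continuous $W^{1,2}$ map $w:\mathbb C\cup\{\infty\}\to M$ that satisfies the rescaled equation
$$\partial_sw+J^{\sigma(s)}_{t_0}(w)\,\partial_tw=0 \tag{2}$$
almost everywhere, for some nondecreasing $\sigma:\mathbb R\to[0,1]$. Every bubble has energy $\int|\partial_sw|^2=\int w^*\omega>0$.

A *cusp solution from $x$ to $\tilde y$* is a finite chain of cylinders with matching ends, running from $x$ to $\tilde y$, together with finitely many bubbles at points of these cylinders. We require the following.

- One cylinder $u$, the *main* one, solves (1). Those before it are Floer trajectories of $(H,J^0)$, and those after it are Floer trajectories of $(F,J^1)$.
- For each point $p$ of each cylinder, the image of $p$ and the images of the bubbles at $p$ form a connected set $T_p$.
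- Gluing all cylinders and bubbles to the cap of $x$ gives the cap of $\tilde y$.

The cusp solution *passes through $q$* if $q\in T_o$ on the main cylinder. In the smooth case these are the usual Gromov–Floer limits, with constant spheres forgotten.

Equation (1) gives
$$|\partial_su|^2=\omega(\partial_su,\partial_tu)+dK_t^{\chi(s)}(\partial_su). \tag{3}$$
Integrating over all components, we find that the total energy of a cusp solution is
$$E=\mathcal A_H(x)+\mathcal A_{\widetilde F}(y)+\int_{\mathbb R}\int_0^1(H_t-F_t)(u(s,t))\,dt\,d\chi(s).$$
In the jumping case, integrate over $|s|\geq\varepsilon$ and let $\varepsilon\to0$. The integral of $\omega$ has its usual topological meaning, because continuous $W^{1,2}$ maps can be approximated by smooth maps both uniformly and in $W^{1,2}$. Since $d\chi$ is a probability measure,
$$0\le E\le \mathcal A_H(x)+\mathcal A_{\widetilde F}(y)+\int_0^1\max_M(H_t-F_t)\,dt. \tag{4}$$

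### 2.3 Statement

**Theorem.** *Let $\alpha\in CF(H,J^0)$ and $\beta\in CF(\widetilde F,\widetilde J^1)$ be fundamental cycles, and let $q\in M$. In both the smooth and the jumping case, there are $x\in\alpha$, $y\in\beta$ and a cusp solution from $x$ to $\tilde y$ passing through $q$.*

To recover Oh's statements, let $H$ and $F$ generate the same nondegenerate map $\phi$. Let $J'_t$ be a path from $J_0$ to $\phi^*J_0$, and put
$$J^0_t=(\phi^t_H)_*J'_t,\qquad J^1_t=(\phi^t_F)_*J'_t.$$
Following his standing convention [O1, (2.1)], assume $H_t=F_t=0$ and $J^0_t=J^1_t=J_0$ for $t$ near $0$. Then $o$ is not on the seam.

**Corollary** ([O1, Theorems 5.1 and II]). *Let $q\in M$ and $\delta>0$. As in [O1, (5.16)], choose fundamental cycles $\alpha,\beta$ with levels within $\delta/2$ of the spectral invariants. Then there are $x\in\alpha$ and $y\in\beta$ with*
$$\mathcal A_H(x)\le\rho(H;1)+\tfrac\delta2,\qquad \mathcal A_{\widetilde F}(y)\le\rho(\widetilde F;1)+\tfrac\delta2$$
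*for which one of the following holds.*

1. *The jumping equation has a cusp solution from $x$ to $\tilde y$ whose main cylinder is $W^{1,2}$ across $s=0$, is smooth near $o$, and satisfies $u(o)=q$. Its total symplectic area is the area of the cap of $\tilde y$ minus that of the cap of $x$. If $F=H$, it consists of ordinary Floer trajectories and holomorphic spheres.*
2. *A nonconstant $J_0$-holomorphic sphere passes through $q$ and has area at most*
$$\mathcal A_H(x)+\mathcal A_{\widetilde F}(y)+\int_0^1\max H_t\,dt-\int_0^1\min F_t\,dt .$$

*Proof.* Apply the Theorem. Either $u(o)=q$, or $q$ lies on a bubble at $o$, whose area is bounded by (4). If $F=H$, equation (1) does not depend on $\chi$, so only the smooth case is needed. ∎

The area identity in the first alternative is Oh's (5.4). The second alternative gives his (5.6), with $\delta_1=0$.

**On the reading of Theorem 5.1.** Its displayed equations interchange $H$ and $F$ in places, so we follow [O1, (1.21)–(1.23)], and (5.5) for the ends. It names no almost complex structure for the bubbles. On the seam there is no single such structure, and (2) is what rescaling produces. The discussion in [O1, §6] also asserts smoothness of an untwisted map across $s=0$. That is not part of Theorem 5.1, and we do not claim it when $F\ne H$.

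**The numerical conclusion of Theorem II.** Take $F=H$ and $q\notin\operatorname{Fix}\phi$. By (4),
$$E\le\rho(H;1)+\rho(\widetilde H;1)+\delta.$$
In the first alternative, $v(s,t)=(\phi^t_H)^{-1}u(s,t)$ solves
$$\partial_sv+J'_t\partial_tv=0,\qquad\phi(v(s,1))=v(s,0),$$
and has area at most $E$. It is nonconstant, because $v(o)=q$ is not a fixed point. In the second alternative the sphere has area at most $E$.

Oh's $A(\phi,J_0;J')$ is the infimum of the areas of nonconstant such strips and of nonconstant $J'_t$-holomorphic spheres. It is therefore at most $E$, and it is positive by the usual energy threshold. Let $\delta\to0$, take the infimum over $H$, and take suprema over $J'$ and $J_0$. This gives
$$0<A(\phi,J_0)\le A(\phi)\le\gamma(\phi)<\infty,$$
where $\gamma(\phi)=\inf_H\big(\rho(H;1)+\rho(\widetilde H;1)\big)$. It also proves [O1, Theorem I].

## 3. The smooth case

### 3.1 Standard input

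Consider Floer's equation with smooth data $(K_{s,t},J_{s,t})$ independent of $s$ for large $|s|$. At each end, the data are either nondegenerate or equal to $(0,J_*)$ for a fixed compatible $J_*$. In the latter case we fill in that end with a point. The domain is thus a cylinder, a plane or a sphere. We may impose the condition $u(o)=q$, which lowers the virtual dimension by $2n$.

After coherent auxiliary choices, moduli spaces of virtual dimension zero have rational counts obeying two rules.

**(F1)** The count is zero if the compactified moduli space is empty. If that space consists of regular, unbroken solutions without bubbles, the count is their signed number.

**(F2)** The signed count of the boundary of a space of virtual dimension one is zero. The space may be parametrized by a path of data, and the path may end by stretching a neck with nondegenerate data. The boundary consists of the spaces at the ends of the path, and of configurations in which one Floer trajectory breaks off at an end of the domain. Broken configurations are counted by products. Sphere bubbling has codimension two and contributes nothing.

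For strongly semipositive $M$, the setting of [O2], these rules hold classically for generic data [PSS], [MS, Ch. 12]. In general they are supplied by virtual techniques [FO, LT1], which require no genericity of $J$ or $q$. For marked points, planes and stretched necks see [LT2, Lu, FOOO1, FOOO2].

We also use the standard description of $1^\flat$. Take data on the plane equal to $(0,J_*)$ for $s\ll0$ and to $(H,J^0)$ for $s\gg0$. Each solution caps its limiting orbit, and counting rigid solutions gives a fundamental cycle $a\in CF(H,J^0)$ [PSS, FOOO1].

This agrees with Oh's definition by continuation from a small Morse function. Continuation preserves the class of the plane count, and for a small Morse function that class is the Morse fundamental class. Let $b\in CF(\widetilde F,\widetilde J^1)$ be the corresponding cycle for $\widetilde F$.

### 3.2 Proof

For $\mu(x)+\mu(y)=2n$, let $B(x,y)$ count the solutions of (1) from $x$ to $\tilde y$ with $u(o)=q$. Set $B(x,y)=0$ in other degrees. We do not divide by translations, even when $F=H$.

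By (4), $B(x,y)\ne0$ forces a fixed lower bound on $\mathcal A_H(x)+\mathcal A_{\widetilde F}(y)$. Hence $B$ extends bilinearly to Floer chains, by finite sums. We claim that
$$B(\alpha,\beta)=\pm1. \tag{5}$$
Then $B(x,y)\neq0$ for some $x\in\alpha$ and $y\in\beta$, and (F1) gives the required cusp solution.

**Step 1: change the cycles.** Apply (F2) to the one-dimensional spaces of cylinders with $u(o)=q$. It gives
$$B(\partial x,y)\pm B(x,\partial y)=0.$$
So on cycles $B$ depends only on homology classes, and $B(\alpha,\beta)=B(a,b)$.

**Step 2: close the ends.** For large $R_\pm$, let $D(R_-,R_+)$ be the data that agree with those of (1) on $[-R_-,R_+]\times S^1$ and are switched off to $(0,J_*)$ outside. On the left, switch them off by a translate of the data defining $a$. On the right, use a translate of the data defining $b$, in the coordinates $(-s,-t)$. The value $R_\pm=\infty$ means that the end is left unchanged.

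Fix a large $R$. Let $P(y)$ count the planes for $D(R,\infty)$ that end at $\tilde y$ and satisfy $u(o)=q$. Let $S$ count the spheres for $D(R,R)$ with $u(o)=q$, in classes with $\omega=c_1=0$.

Apply (F2) to the path $D(R_-,\infty)$, $R\le R_-\le\infty$. It gives
$$P(y)-B(a,y)=\pm h(\partial y),$$
where $h$ counts the rigid elements of the parametrized spaces. As in (4), $P$ and $h$ vanish on orbits of sufficiently low action, so they extend to chains. Since $\partial b=0$, we get $P(b)=B(a,b)$.

Next apply (F2) to the path $D(R,R_+)$, $R\le R_+\le\infty$. A sphere has no ends, so $S=P(b)$.

**Step 3: count the spheres.** Deform $D(R,R)$ to the constant data $(0,J_*)$. By (F2), this does not change $S$. A holomorphic cusp curve of area zero is constant, so the only remaining solution is $u\equiv q$.

This solution is regular. The linearized operator is $\bar\partial$ on the trivial bundle $S^2\times T_qM$. It is surjective, and evaluation at $o$ maps its kernel, the constants, isomorphically onto $T_qM$. By (F1), $S=\pm1$. This proves (5). ∎

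Oh's Theorems I and II are now proved.

## 4. The jumping case

We let smooth functions $\chi$ tend to the step function. Ordinary Gromov compactness does not apply at the seam, so we first prove a version that uses no regularity of the coefficients.

### 4.1 Compactness from an inequality

Fix a closed manifold $N$ embedded in Euclidean space, a closed 2-form $\Omega$ on $N$, and a constant $C>0$. Call a smooth map $f$ from a Riemann surface to $N$ *quasiholomorphic* if, in holomorphic coordinates $z=s+it$,
$$|df|^2\le C\,\Omega(\partial_sf,\partial_tf).$$
In this subsection, energy means $\int|df|^2$. Both notions are conformally invariant. Write $D_r$ for the closed disc of radius $r$ about $0$.

**Lemma 1.** *There are $\hbar,\kappa,c>0$ such that the following hold for every quasiholomorphic $f$ of energy $e\le\hbar$.*

*(a) If $f$ is defined on $D_R$ and $r\le R/2$, then $\operatorname{diam}f(D_r)\le c\sqrt e\,(r/R)^\kappa$.*

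*(b) If $f$ is defined on $\{r\le|z|\le R\}$ and $\lambda\ge3$, then the image of $\{\lambda r\le|z|\le R/\lambda\}$ has diameter at most $c\lambda^{-\kappa}$.*

*Proof.* Fix finitely many closed 2-forms with integral periods whose classes span $H^2(N;\mathbb R)$. On a closed surface of sufficiently small area their integrals have absolute value less than $1$, and so vanish. We can therefore choose $\hbar$ so that $\Omega$ integrates to zero on every closed oriented surface of area less than $2\hbar$. Shrink $\hbar$ so that every loop of length $\ell<\sqrt\hbar$ bounds a geodesic cone of area at most $\ell^2$.

Let $\Sigma$ be a disc or annulus in the domain, and let $\ell$ be the total length of $f|_{\partial\Sigma}$. Then
$$\int_\Sigma|df|^2\le c_1\ell^2,\qquad c_1=\max(1,C\|\Omega\|_\infty). \tag{6}$$
This is immediate if $\ell^2\ge\hbar$. Otherwise, cone off the boundary loops. The resulting closed surface has area less than $2\hbar$, so $\int_\Sigma f^*\Omega\le\|\Omega\|_\infty\ell^2$, and (6) follows.

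Let $e(\tau)$ be the energy on a disc with fixed centre and radius $\exp\tau$, or on the cylinder $[-\tau,\tau]\times\mathbb R/2\pi\mathbb Z$. Cauchy–Schwarz gives $\ell^2\le4\pi e'(\tau)$. With $\kappa=1/(8\pi c_1)$, we obtain
$$e'(\tau)\ge2\kappa\, e(\tau). \tag{7}$$

In case (a), (7) shows that every disc of radius $r$ inside $D_{R/2}$ has energy at most $e\,(2r/R)^{2\kappa}$. Morrey's Dirichlet growth theorem [GT, Theorem 7.19] turns this into the stated oscillation bound.

In case (b), identify the annulus with $[-L,L]\times\mathbb R/2\pi\mathbb Z$. By (7), the unit disc centred at $(\tau,\theta)$, with $|\tau|\le L-1$, has energy at most $\hbar\exp(-2\kappa(L-|\tau|-1))$. By (a), the image of the concentric disc of radius $1/2$ has diameter at most a constant times $\exp(-\kappa(L-|\tau|))$. Cover $\{|\tau|\le L-\log\lambda\}$ by a grid of such discs and sum the geometric series. ∎

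Write $f_\nu\rightharpoonup f$ if $f$ is continuous, and $f_\nu\to f$ weakly in $W^{1,2}_{\rm loc}$ and locally uniformly outside a finite set.

**Lemma 2.** *Let $U$ be $\mathbb C$ or $(-1,1)\times S^1$. Let $f_\nu$ be quasiholomorphic maps of bounded energy, defined on open sets exhausting $U$. After passing to a subsequence, $f_\nu\rightharpoonup f$, and there are finitely many continuous $W^{1,2}$ spheres in $N$, each assigned to a point of $U$, such that for every $p\in U$:*

*(i) Each sphere $w$ at $p$ is a limit $f_\nu(z_\nu+r_\nu z)\rightharpoonup w(z)$ on $\mathbb C$, with $z_\nu\to p$ and $0<r_\nu\to0$.*

*(ii) The union of $f(p)$ and the images of the spheres at $p$ is connected. It contains every limit point of $f_\nu(p_\nu)$ whenever $p_\nu\to p$.*

*(iii) For a small disc $D$ about $p$ and large $\nu$, the map $f_\nu|_D$ is homologous to the sum of $f|_D$ and the spheres at $p$. Here the two boundary loops are joined by short geodesics.*

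*Proof.* Pass to a subsequence whose energy measures converge to a finite measure $\eta$. We use induction on the least $k\ge0$ such that all atoms of $\eta$ are smaller than $\hbar+k\hbar/2$.

Lemma 1(a) gives equicontinuity at every point of mass less than $\hbar$. So a subsequence converges to a map $f$, weakly in $W^{1,2}_{\rm loc}$ and locally uniformly outside the finitely many atoms of mass at least $\hbar$. No spheres are needed at other points. This settles $k=0$.

Now let $p$ have mass $m\ge\hbar$, and translate so that $p=0$. Choose $R$ with $\eta(D_{2R})<m+\hbar/2$. Among the closed discs in $D_{2R}$ on which $f_\nu$ has energy at least $m-\hbar/2$, choose one of least radius $r_\nu$, with centre $z_\nu$. Then $r_\nu\to0$. Also $z_\nu\to0$, since $D_{2R}$ contains no other atom of mass at least $\hbar/2$.

*The inner part.* Put $g_\nu(z)=f_\nu(z_\nu+r_\nu z)$ for $|z|<R/r_\nu$. By minimality, $g_\nu$ eventually has energy less than $m-\hbar/2$ on any fixed disc of radius $1/2$. So all atoms of a limiting energy measure of $g_\nu$ are at most $m-\hbar/2$. By induction, a subsequence satisfies $g_\nu\rightharpoonup w$ on $\mathbb C$, with finitely many spheres satisfying (i)–(iii).

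*The neck.* For large $\nu$, the energy of $f_\nu$ on $\{r_\nu\le|z-z_\nu|\le R\}$ is less than $\hbar$. By Lemma 1(b), the image of
$$A_{\nu,\lambda}=\{\lambda r_\nu\le|z-z_\nu|\le R/\lambda\}$$
has diameter at most $c\lambda^{-\kappa}$. In the limit, the same bound holds for
$$f(\{0<|z|<R/\lambda\})\cup w(\{|z|>\lambda\}).$$
Hence $f$ extends continuously over $0$, $w$ extends continuously over $\infty$, and $w(\infty)=f(0)$. Since $w$ has finite energy, it is a $W^{1,2}$ sphere.

Assign to $p$ the sphere $w$ and all spheres of the sequence $g_\nu$. Property (i) and connectedness follow at once.

Suppose $p_\nu\to0$. Along a subsequence, $(p_\nu-z_\nu)/r_\nu$ either converges or tends to infinity. In the first case, apply (ii) for $g_\nu$. In the second, $p_\nu$ eventually lies in $A_{\nu,\lambda}$ for every $\lambda$, so $f_\nu(p_\nu)\to f(0)$. This proves (ii).

For (iii), fix a large $\lambda$ and cut $D$ along $\partial A_{\nu,\lambda}$. On the outer piece, $f_\nu$ is uniformly close to $f$. On the inner piece, apply (iii) for $g_\nu$. The image of the neck and the omitted parts of $f$ and $w$ all lie in one small convex ball, so they contribute nothing to homology.

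Repeating this at the finitely many other atoms of mass at least $\hbar$ completes the induction. ∎

### 4.2 Proof of the Theorem in the jumping case

Fix a smooth $\chi$ and put $\chi_\nu(s)=\chi(\nu s)$. Section 3 gives cusp solutions $\mathcal C_\nu$ for $\chi_\nu$, passing through $q$, with ends determined by $x_\nu\in\alpha$ and $y_\nu\in\beta$.

The actions of $x_\nu$ and $y_\nu$ are bounded above, and their sum is bounded below by (4). So only finitely many pairs occur, and we may assume $(x_\nu,y_\nu)=(x,y)$. The energies are bounded by (4). Discard any stationary cylinder, other than the main one, that carries no bubble. The usual energy threshold then bounds the number of components.

After passing to a subsequence, ordinary Gromov–Floer compactness gives limits for three kinds of pieces:

- the cylinders other than the main one;
- the bubbles of $\mathcal C_\nu$, which are holomorphic for members of the compact family $J^\sigma_t$;
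- the main cylinders $u_\nu$ off the seam, where their equations are locally independent of $\nu$ for large $\nu$. This includes breaking at both ends.

It remains to treat $u_\nu$ at the seam. By (1) and (3), there is a constant $C_1$, independent of $\nu$, with
$$\omega(\partial_su_\nu,\partial_tu_\nu)\ge\tfrac12|\partial_su_\nu|^2-C_1,\qquad|\partial_tu_\nu|\le|\partial_su_\nu|+C_1 .$$
The metrics $\omega(\cdot,J^\sigma_t\cdot)$ are uniformly equivalent. Hence the graphs
$$f_\nu(z)=(z,u_\nu(z))\in(\mathbb R^2/\mathbb Z^2)\times M,\qquad z\in(-1,1)\times S^1,$$
have bounded energy. They are quasiholomorphic, with a uniform constant, for $\Omega=(C_1+1)\,ds\wedge dt+\omega$.

Apply Lemma 2 and project to $M$. The limit $u$ of the main cylinders is continuous and $W^{1,2}$ across the seam, so it is a solution of the jumping equation.

Let $w$ be one of the resulting spheres at a seam point $(0,t_0)$, and write $z_\nu=s_\nu+it_\nu$. The maps $w_\nu(z)=u_\nu(z_\nu+r_\nu z)$ satisfy
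$$\partial_sw_\nu+J^{\sigma_\nu(s)}_{t_\nu+r_\nu t}(w_\nu)\,\partial_tw_\nu=O(r_\nu),\qquad\sigma_\nu(s)=\chi_\nu(s_\nu+r_\nu s).$$
By Helly's selection theorem, a subsequence of the nondecreasing functions $\sigma_\nu$ converges pointwise to some $\sigma$. View the almost complex structures as matrices, using the embedding of $M$. The coefficients then converge boundedly almost everywhere, hence in $L^2_{\rm loc}$, while the derivatives converge weakly in $L^2_{\rm loc}$. So $w$ satisfies (2). It is either a bubble or a constant, and we discard the constants.

Finally, suppose $\mathcal C_\nu$ already has bubbles at points $p_\nu$ tending to a seam point $p$. Their limit is a connected union of spheres satisfying (2) with constant $\sigma$, and it contains $\lim u_\nu(p_\nu)$. By Lemma 2(ii), adding these spheres at $p$ keeps $T_p$ connected.

Lemma 2(iii) at the seam, and ordinary compactness elsewhere, show that the total homology class is preserved. We have therefore obtained a cusp solution from $x$ to $\tilde y$.

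For each $\nu$, the point $q$ equals $u_\nu(o)$ or lies on a bubble at $o$. In either case, passing to the limit gives $q\in T_o$. ∎

## References

[BW] N. Bottman, K. Wehrheim, *Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts*, Selecta Math. 24 (2018).

[CZ] D. Cant, J. Zhang, *On the spectral capacity of submanifolds*, arXiv:2409.14142.

[EP] M. Entov, L. Polterovich, *Calabi quasimorphism and quantum homology*, Int. Math. Res. Not. (2003).

[F] A. Floer, *Symplectic fixed points and holomorphic spheres*, Comm. Math. Phys. 120 (1989).

[FO] K. Fukaya, K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999).

[FOOO1] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory*, Mem. Amer. Math. Soc. 260 (2019).

[FOOO2] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Construction of a linear K-system in Hamiltonian Floer theory*, J. Fixed Point Theory Appl. 24 (2022).

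[G] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[LT1] G. Liu, G. Tian, *Floer homology and Arnold conjecture*, J. Differential Geom. 49 (1998).

[LT2] G. Liu, G. Tian, *On the equivalence of multiplicative structures in Floer homology and quantum homology*, Acta Math. Sinica 15 (1999).

[Lu] G. Lu, *An explicit isomorphism between Floer homology and quantum homology*, Pacific J. Math. 213 (2004).

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[O1] Y.-G. Oh, *An existence theorem, with energy bounds, of Floer's perturbed Cauchy–Riemann equation with jumping discontinuity*, arXiv:math/0207214.

[O2] Y.-G. Oh, *Spectral invariants, analysis of the Floer moduli space, and geometry of the Hamiltonian diffeomorphism group*, Duke Math. J. 130 (2005); arXiv:math/0403083.

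[PP] P. Pankka, J. Pim, *Nodal resolution of quasiregular curves via bubble trees*, arXiv:2510.02927.

[PSS] S. Piunikhin, D. Salamon, M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in *Contact and Symplectic Geometry*, Cambridge Univ. Press, 1996.

[S] M. Schwarz, *On the action spectrum for closed symplectically aspherical manifolds*, Pacific J. Math. 193 (2000).

[U1] M. Usher, *The sharp energy-capacity inequality*, Commun. Contemp. Math. 12 (2010).
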